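# QUANTIZED HALL STEPS AND THEIR A-B LINE SHAPE IN A 2-D ELECTRON GAS WITH DILUTE FLUX TUBES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed asymptotic formula for the Boltzmann resistivities of a 2-D electron gas with dilute uniform flux tubes of radius $R$, each carrying $F$ flux quanta. It holds for $k_fR\to\infty$, uniformly through all resonances, when the cyclotron radius is at most a fixed fraction of $R$. The Hall oscillations are steps of height $(N_F/n_e)h/e^2$. For high Landau levels at fixed cyclotron radius they obey the known rule $(k_fR)^2=4F(n+\frac12)$. For low levels they occur instead at $(k_fR)^2=2F\Theta_n$, where $\Theta_n$ are the de Gennes constants, and the first step reverses the Hall sign. Across these steps the resistivities follow a semicircle law with explicit Aharonov-Bohm oscillations.

---

A two-dimensional electron gas (2DEG) under a superconducting film moves through a random array of flux tubes, and its Hall resistance can then differ from the uniform-field value [1]. Early theory treated thin tubes and the classical limit [2]. Carreau and José [3] expressed both resistivities through the phase shifts of a tube of arbitrary radius and flux. Evaluating their sums numerically, they found oscillations, which they associated by a Bohr-Sommerfeld argument with quasi-bound Landau states at $(k_fR)^2=4F(n+\frac12)$. Related calculations are in Refs. [4,5]. For a profile of zero total flux, Reijniers, Peeters and Matulis [6] found numerically a sawtooth in $\rho_{xy}$, and narrow peaks in $\rho_{xx}$ that affect $\rho_{xy}$ only weakly. Landau resonances also appear in recent numerical work on skyrmions [7]. Exner and Kachmar [8] have proved that exponentially narrow resonances exist near the Landau levels of a local field, but they do not treat transport. To our knowledge, the amplitude and shape of the oscillations have not been obtained analytically.

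In this paper we evaluate the phase-shift sums for large $k_fR$, with an error that is small compared with one oscillation. The tool is an exact recurrence in the angular momentum. We state the results first, then derive them, and end with the conditions for observing them.

For tubes of density $N_F$ in a gas of density $n_e$, the formulas of Ref. [3] combine into
$$\Delta\rho_{xx}+i\rho_{xy}=\rho_*Z,\qquad \rho_*=\frac{N_F}{n_e}\frac{h}{e^2},\qquad Z=\frac1{2\pi}\sum_m\left[1-e^{2i(\delta_{m+1}-\delta_m)}\right].\tag{1}$$
The Hall coefficient is $\alpha=\mathrm{Im}\,Z/F$. We measure lengths in units of $R$ and put
$$K=k_fR,\qquad b=2F,\qquad r_0=K/b,\qquad \lambda=K^2/b,\qquad \ell=m+F.$$
Thus $r_0$ is the cyclotron radius, and the Landau levels lie at $\lambda=2n+1$. Let $N_L$ be the number of them below $\lambda$.

Inside the tube, channel $\ell$ has the regular solution $u$ of
$$-u''-u'/r+Vu=K^2u,\qquad V=(m+Fr^2)^2/r^2.$$
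With $H_\ell=H^{(1)}_\ell(K)$, define
$$\Lambda=\frac{u'(1)}{u(1)},\qquad Q=\frac{KH'_\ell}{H_\ell}=-\kappa+i\gamma,\qquad X=\Lambda-Q=x-i\gamma,\qquad z=\frac x\gamma.$$
Here $Q$ is even in $\ell$, $\kappa>0$, and $\gamma=2/(\pi|H_\ell|^2)$. We omit the isolated energies at which some $u(1)$ vanishes, since $Z$ is continuous there.

Our formula has four ingredients. The first is the classical value of $Z$. An orbit with impact parameter $\cos t$ is deflected by the phase of $\Omega(t)=(e^{it}-r_0)/(e^{-it}-r_0)$, so
$$Z_{cl}=\frac K{2\pi}\int_0^\pi(1-\Omega)\sin t\,dt=\frac K{2\pi}\left[\frac{1+r_0^2}{r_0^2}-\frac{(1-r_0^2)^2}{2r_0^3}\ln\frac{1+r_0}{1-r_0}\right]+\frac{i\lambda}4.\tag{2}$$

The second is an edge term. Let $U(\xi)=D_{(\lambda-1)/2}(-\sqrt2\,\xi)$ be the solution of $U''=(\xi^2-\lambda)U$ that decays at $-\infty$. Let $\chi(t)=\arg(U'+i\sqrt\lambda\,U\sin t)$, evaluated at $\xi=\sqrt\lambda\cos t$. The edge term is the continuous function
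$$\mathcal E(\lambda)=-\frac1\pi\int_0^\pi e^{it}\cos t\,\sin2\chi\,dt.\tag{3}$$

The third is an integer. Fix a sufficiently large constant $s$, and let $\ell_1$ be the first channel with $\ell\ge K+sK^{1/3}$. Let $\nu$ be $\max(m,0)$ plus the number of zeros of $u$ in $(0,1)$. In channel $\ell_1$, put $\mathcal N=\nu$ if $x\ge0$ and $\mathcal N=\nu+1$ if $x<0$. We shall see that $\mathcal N$ equals $N_L$ or $N_L+1$.

The fourth is a single resonance. We shall show that for $\ell\ge\ell_1$ the sequence $z$ changes sign at most once, from $z_j<0$ to $z_{j+1}\ge0$. If it does not, put $\Psi=0$. If it does, put
$$w=\frac1{z_{j+1}-z_j},\qquad\theta=-wz_j,\qquad\Psi=\frac{2w}{1-2iw}\,\frac{\sinh2\pi w}{\cosh2\pi w-\cos2\pi\theta}.\tag{4}$$

The main result is that, for any fixed $\bar r<1$,
$$\boxed{Z=Z_{cl}+\frac{i\lambda}2+\mathcal E(\lambda)-i\mathcal N+\Psi+o(1)}\tag{5}$$
**as $K\to\infty$, uniformly for all $F\ge K/2\bar r$.** No neighborhood of a resonance is excluded.

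The function $\Psi$ is bounded, and it tends to $i$ as $w\to\infty$. For $w\to0$,
$$\Psi=\frac2\pi\left[\frac1{1+z_j^2}+\frac1{1+z_{j+1}^2}\right]+o(1),\tag{6}$$
where at most one term is appreciable. A narrow resonance therefore gives a spike of height $2\rho_*/\pi$ in $\rho_{xx}$ and nothing in $\rho_{xy}$.

There are three further consequences.

(i) For fixed $r_0\in(0,1)$, and $\lambda$ bounded away from the odd integers,
$$Z=Z_{cl}+i(\lambda/2-N_L)+o(1),\qquad F\alpha=\tfrac34\lambda-N_L+o(1).\tag{7}$$
This confirms the rule of Ref. [3] for high levels. It also shows that the oscillation is a sawtooth whose height does not depend on $r_0$.

(ii) Let $\Theta_0<\Theta_1<\dots$ be the positive roots of $U'(\sqrt\lambda)=0$, and let $N_\Theta$ count those below $\lambda$. These are the de Gennes constants of surface superconductivity, that is, the minima of the Neumann oscillator eigenvalues on a half-line [9]. They satisfy $2n-1<\Theta_n<2n+1$, and $\Theta_0\approx0.590$. They are also known as the energies at which edge bands of a straight magnetic step leave the continuum [10]. For $\lambda$ bounded, and bounded away from the $\Theta_n$,
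$$F\alpha=\tfrac34\lambda+\mathrm{Im}\,\mathcal E(\lambda)-N_\Theta+o(1).\tag{8}$$
The steps are now at $\Theta_n$, and there is none at the Landau levels. The limit in Eq. (8) is negative for $\Theta_0<\lambda<1$ and vanishes at $\lambda=1$. This agrees with the negative values and the zero reported in Ref. [3] at $k_fR=10$, $F\approx50$.

(iii) To resolve these steps, put $\epsilon=-U'(\sqrt\lambda)/[\sqrt\lambda\,U(\sqrt\lambda)]$. This function has a simple zero of positive slope at $\Theta_n$. Let $\lambda\to\Theta_n$ with $K\epsilon^3/\ln K$ between two positive constants, and define the real number $\ell_0>K$ by $\kappa(\ell_0)=K\epsilon$. Then $\mathcal N=n+1$ and
$$w=K\epsilon^2e^{-1-2K\epsilon^3/3}\,[1+o(1)],\qquad\theta=\ell_0-F+o(1)\pmod1.\tag{9}$$
The step is centered at $w=\frac12$, where $\epsilon\simeq(\ln K/2K)^{1/3}$. Its width is of order $K^{-1/3}(\ln K)^{-2/3}$.

Changing $F$ by a few units at fixed $K$ leaves $w$ and $\ell_0$ asymptotically unchanged. Equation (4) is therefore an Aharonov-Bohm (AB) oscillation with a period of one flux quantum, whose $k$th harmonic is damped by $e^{-2\pi kw}$. Its average over a period is $\bar\Psi=2w/(1-2iw)$, so
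$$(\mathrm{Re}\,\bar\Psi)^2+(\mathrm{Im}\,\bar\Psi-\tfrac12)^2=\tfrac14.\tag{10}$$
This has the form of the semicircle law of quantum Hall transitions [11], although here it comes from independent scatterers.

We now derive Eq. (5), beginning with the exact relations. A subscript $\pm$ denotes channel $\ell\pm1$, and $\Delta$ is the forward difference. Constants may depend on $\bar r$ and $s$. To prove uniformity it suffices to show that every parameter sequence has a subsequence along which the error vanishes, so we pass to subsequences freely.

Let $\vartheta_\ell$ be the continuous phase of $H_\ell$, with $\vartheta_\infty=-\pi/2$ and $\vartheta_{-\ell}=\vartheta_\ell+\pi\ell$. Matching at $r=1$ gives $e^{2i\delta_m}=(-1)^{m+1}e^{-i\pi\ell-2i\vartheta}\bar X/X$. Put $t=-\Delta\vartheta$ and $\varphi=\arg\bar X+\pi\nu$, with $0<\arg\bar X<\pi$. Then
$$2\pi Z=\sum_\ell G(t+\Delta\varphi),\qquad G(\tau)=1-e^{2i\tau}.\tag{11}$$
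The Bessel recurrences give $0<t<\pi$ and
$$P\equiv\ell-Q=\frac{KH_{\ell+1}}{H_\ell},\qquad\tilde P\equiv\ell+1+Q_+=\frac{K^2}P=K\sqrt{\frac{\gamma_+}\gamma}\,e^{it},\qquad\sin t=\frac{\sqrt{\gamma\gamma_+}}K.$$
Inside the tube, the guiding-center ladder operators give
$$u_+=\left(\frac mr-Fr-\partial_r\right)u,\qquad\left(\frac{m+1}r-Fr+\partial_r\right)u_+=[K^2-b(2m+1)]u.\tag{12}$$
At $r=1$ these imply $(\ell+1+\Lambda_+)(\ell-\Lambda)-K^2=b\,\Delta\Lambda$. Substituting $\Lambda=Q+X$ and using $P\tilde P=K^2$, we obtain
$$d\,X_+=(b-\tilde P)X(1-q),\qquad d=b-\ell+\Lambda,\qquad q=\frac{b\,\Delta Q}{(b-\tilde P)X}.\tag{13}$$
The factor $d$ is real, and $\mathrm{Re}(b-\tilde P)\ge(1-\bar r)b/2$ for large $K$. If $\ell\le-K$ or $m\ge\lambda/2$, then $V\ge K^2$ throughout the tube. In those channels $u$ has no zeros and $\Lambda>0$.

We use the standard Debye and Airy expansions [12] in the following form. Put $p=|\ell^2-K^2|^{1/2}$. For $|\ell|\le K-K^{1/3}$,
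$$\vartheta=p-\ell\arccos(\ell/K)-\pi/4+O(K^2/p^3),\qquad Q=ip+O(K^2/p^2).\tag{14}$$
For $\ell\ge K+sK^{1/3}$,
$$\kappa=p-\frac{K^2}{2p^2}\left[1+O\!\left(\frac{\ell^2}{p^3}\right)\right],\qquad\gamma=p\,e^{2p-2\ell\,\mathrm{artanh}(p/\ell)}\left[1+O\!\left(\frac{\ell^2}{p^3}\right)\right].\tag{15}$$
The underlying expansions hold for complex order, so the remainders can be differentiated in $\ell$. Each derivative costs a factor $O((K+|\ell|)/p^2)$. Between these ranges, $\gamma\asymp|Q|\asymp K^{2/3}$ and $\partial_\ell Q=O(K^{1/3})$.

With $\sigma=p+K^{2/3}$, it follows for all $\ell$ that $|Q|\asymp\sigma$ and $|\Delta Q|\le C(K+|\ell|)/\sigma$. For $\ell\ge\ell_1$ and $s$ large,
$$\kappa<p,\qquad\Delta\kappa\asymp\ell/p,\qquad\gamma\le2p\,e^{-2p^3/3\ell^2},\qquad\gamma\gamma_+\le\tfrac12K\Delta\kappa.\tag{16}$$

We first extract the smooth part of the sum. Define
$$\omega_0(t)=-\arg(1-r_0e^{it}),\qquad f(t)=1-\Omega(t)+2i\omega_0(t),$$
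so that $\Omega=e^{2i(t+\omega_0)}$. We claim that
$$\sum_\ell f(t)=K\int_0^\pi f(t)\sin t\,dt+o(1)=2\pi Z_{cl}+i\pi\lambda+o(1).\tag{17}$$
The second equality follows from $\omega_0=\sum_{k\ge1}r_0^k\sin(kt)/k$.

For the first, split the sum at the channel $\ell_*\in[0,1)$. Write $f=-2it+O(t^2)$ on the right and $f=2i(\pi-t)+O((\pi-t)^2)$ on the left. The linear parts telescope:
$$\sum_{\ell\ge\ell_*}t=\vartheta_{\ell_*}+\frac\pi2,\qquad\sum_{\ell<\ell_*}(\pi-t)=\vartheta_{-\ell_*}+\frac\pi2.$$
By Eq. (14), each exceeds the corresponding integral by $\pi/4+O(1/K)$, and the two constants cancel in the sum of $f$.

In the quadratic remainders, use $t=\arccos[(\ell+\frac12)/K]+O(K^3/p^5)$. The resulting error is $O(\sum K^2/p^4)=O(K^{-1/3})$. The midpoint rule costs $O(1/K)$, and the channels $|\ell|>K-K^{1/3}$ contribute $O(\sum\sin^2t)=O(K^{-1/3})$. This proves Eq. (17).

We next treat the channels $\ell<\ell_1$. Here $|X|\ge\sigma/C$, because $|X|\ge\gamma$ always and $|X|\ge|Q|$ for $\ell\le-K$. Hence $|q|\le C(K+|\ell|)/\sigma^2=O(K^{-1/3})$.

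To follow the branch of $\varphi$, consider $v=r^{-m}e^{Fr^2/2}u$. By Eq. (12), the zeros of $u_+$ are the critical points of $v$, and $v'(1)/v(1)=d$. Since $K^2>b(2m+1)$ in this range, $v$ obeys a Sturm-Liouville equation with positive coefficients, so its zeros and critical points alternate. Near the origin, $v'/v$ is positive for $m<0$ and negative for $m\ge0$. In both cases, $\Delta\nu=1$ if $d<0$ and $\Delta\nu=0$ if $d>0$.

Equation (13) now gives, modulo $2\pi$,
$$\Delta\varphi=\omega-\arg(1-q),\qquad\omega=-\arg(b-\tilde P)\in(0,\pi/2).\tag{18}$$
The equality is in fact exact with principal values. If $d>0$, then $|\Delta\varphi|<\pi$. If $d<0$, then $x=d-b+\mathrm{Re}\,P<0$, so $0<\Delta\varphi<3\pi/2$. Neither range allows an added multiple of $2\pi$.

Put $g=\Delta\varphi-\omega_0(t)$. For $|\ell|\le\ell_1$ we have $\gamma_+/\gamma=1+O(K/\sigma^2)$. For $\ell<-\ell_1$, both $\omega$ and $\omega_0$ are $O(\gamma_+/K)$. Therefore $|g|\le C(K+|\ell|)/\sigma^2$ and $\sum g^2=O(K^{-1/3})$. We expand
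$$G(t+\Delta\varphi)=f(t)+2i(1-\Omega)g-2i\Delta\varphi+O(g^2).\tag{19}$$
The third term telescopes, since $\varphi\to0$ as $\ell\to-\infty$.

For the second term, $|1-\Omega|\le C\sin t$ shows that channels with $|\ell|>(1-\eta)K$ contribute $O(\sqrt\eta)+o(1)$. In the remaining channels,
$$\Delta Q=i\Delta\gamma+O(1/K),\qquad\frac{\Delta\gamma}\gamma=-\frac{\cos t}{K\sin^2t}+O(K^{-2}),\qquad\frac1X=\frac{e^{2i\varphi}-1}{2i\gamma}.$$
Insert these in Eq. (18). The terms independent of $\varphi$ cancel, leaving
$$g=-\frac{\cos t}{2K\sin^2t}\,\mathrm{Im}\frac{e^{2i\varphi}}{1-r_0e^{it}}+O(K^{-2}).\tag{20}$$

Suppose first that $\lambda$ converges, so that $r_0\to0$. For $m<0$,
$$u=r^{-m}e^{-Fr^2/2}M(a,1-m,Fr^2),\qquad a=(1-\lambda)/2,$$
where $M$ is Kummer's function. With $\xi=\ell/\sqrt b$, its expansion for large second parameter [13] is
$$F^{-a/2}M(a,F-\ell+1,F)=e^{\xi^2/2}U(\xi)+O(F^{-1/2}),$$
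uniformly for bounded $a$ and $\xi$. Applying it also to $M'$, which is a contiguous Kummer function, gives
$$(u,\;u'/\sqrt b)_{r=1}\propto(U(\xi),\;U'(\xi))+O(b^{-1/2}).\tag{21}$$
Thus $e^{2i\varphi}-e^{2i\chi(t)}\to0$. Use $|d\ell|=K\sin t\,dt$ and $1-\Omega\to-2ie^{it}\sin t$, and then let $\eta\to0$. The result is
$$2i\sum_{\ell<\ell_1}(1-\Omega)g=2\pi\mathcal E(\lambda)+o(1).\tag{22}$$

Suppose instead that $\lambda\to\infty$. For $|\ell|\le(1-\eta)K$,
$$\Delta e^{2i\varphi}=(e^{2i\omega_0}-1)e^{2i\varphi}+O(1/K).$$
Both $(e^{2i\omega_0}-1)^{-1}$ and its total variation are $O(1/r_0)$ there. Summation by parts in Eq. (20) bounds this part of the sum by $O(1/Kr_0)=O(1/\lambda)$. Hence the left side of Eq. (22) tends to zero along every such sequence. Taking $K$ so large at each $\lambda$ that the first case applies shows that $\mathcal E(\lambda)\to0$ as well. Equation (22) therefore holds uniformly.

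We turn to the channels $\ell\ge\ell_1$, which contain the resonance. The real part of Eq. (13) is
$$x_+=\frac{(b-\mathrm{Re}\,\tilde P)x+W}{b-\mathrm{Re}\,P+x},\qquad W=b\Delta\kappa-\gamma\gamma_+\ge\tfrac12b\Delta\kappa.\tag{23}$$
For $m<\lambda/2$, the identity $(b-\ell)^2-p^2=b(\lambda-2m)$ and the bound $\kappa<p$ give $b-\mathrm{Re}\,P>\lambda-2m>0$. Thus $x\ge0$ implies $x_+>0$. For $m\ge\lambda/2$ we already know that $x>0$. This proves that there is at most one sign change.

Let $\psi=\operatorname{arccot}z\in(-\pi/2,\pi/2]$. It equals $\varphi$ modulo $\pi$, and $\varphi(\ell_1)=\pi\mathcal N+\psi(\ell_1)$. We shall prove that
$$\sum_{\ell\ge\ell_1}T_\ell=2\pi\Psi+o(1),\qquad T_\ell=G(\Delta\psi)+2i\Delta\psi.\tag{24}$$
For $\ell\ne j$, the angles $\psi$ and $\psi_+$ have the same sign, so $|T_\ell|\le2(\Delta\psi)^2\le5\sin^2\Delta\varphi$. We divide the range at $\ell_2=K+K^{2/5}$.

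Beyond $\ell_2$, Eq. (16) gives $\sum\gamma\to0$. There is also a constant $c_1>0$ such that $|x|\le c_1$ forces $x_-<-c_1$ and $x_+>c_1$. To see this, note that such a channel has $\Lambda<0$, and hence $m<\lambda/2$. Since $W\ge b/C$, Eq. (23) bounds $|x_+|$ from below. The sign of $x_+$ is positive because either $m+1\ge\lambda/2$ or $b-\mathrm{Re}\,P>2$. Solving the recurrence backward gives the other bound:
$$x_-=-\frac{W_--(b-\mathrm{Re}\,P_-)x}{b-\mathrm{Re}\,\tilde P_--x}.\tag{25}$$
So at most one channel beyond $\ell_2$ has $|x|\le c_1$, and it is $j$ or $j+1$. All the others have $|\psi|\le\gamma/c_1$ and contribute $o(1)$.

In the range $\ell_1\le\ell\le K+2K^{2/5}$ we have $p/K=O(K^{-3/10})$. By Eq. (15), $\gamma$ and $\Delta\kappa$ change by factors $1+O(K^{-3/10})$ per step, and $|\Delta Q|\le C\Delta\kappa$. Equation (13) gives
$$|\sin\Delta\varphi|\le\omega+|q|\le C\left(K^{-3/10}+\Delta\kappa/|X|\right).\tag{26}$$
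Channels with $|X|>K^{1/4}\Delta\kappa$ thus contribute $O(K^{-1/10})$ to $\sum\sin^2\Delta\varphi$. There are now two cases.

In the first case, some channel up to $\ell_2+1$ has $|X|\le K^{1/4}\Delta\kappa$. Such a channel cannot lie within $O(K^{1/4})$ of $\ell_1$, where $\gamma/\Delta\kappa\asymp K^{1/3}$. As long as $|X|=O(K^{1/4}\Delta\kappa)$, we have $x=O(p)$ and $p|X|=o(b\Delta\kappa)$. Equations (23) and (25) then give, in either direction,
$$\Delta x=\frac{(\kappa+\kappa_+-1-x)x+W}d=\frac{\Delta\kappa}{1-r_0}\,[1+o(1)].$$
Over $O(K^{1/4})$ steps, $\gamma$ and $\Delta\kappa$ are constant up to factors $1+o(1)$. Hence every such channel lies within $2K^{1/4}$ steps of the unique sign change. For $|k|\le3K^{1/4}$,
$$z_{j+k}=\frac{k-\theta}w\,[1+o(1)],\qquad|X_{j+k}|\asymp(|k-\theta|+w)\,\Delta\kappa.\tag{27}$$
By Eq. (26), the terms with $|k|>k_0\ge1$ total $O(1/(k_0+w))+o(1)$.

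If $w\to\infty$, only $T_j$ survives. Since $\Delta\psi_j\to\pi$, it tends to $2\pi i$, as Eq. (24) requires.

If $w$ stays bounded, we may replace each $z_{j+k}$ by $y/w$, with $y=k-\theta$. For this sequence $\sum\Delta\psi=0$ and $e^{2i\psi}=(y+iw)/(y-iw)$. Partial fractions give
$$\sum_kG(\Delta\psi)=\sum_k\frac{2iw}{(y+1-iw)(y+iw)}=\frac{4w}{1-2iw}\sum_k\frac w{y^2+w^2}=2\pi\Psi.\tag{28}$$
The third expression also yields Eq. (6).

In the second case there is no such channel. If there is no sign change, the sum in Eq. (24) is $o(1)$. If $j\le\ell_2+1$, Eq. (26) forces $\Delta\psi_j\to\pi$ or $\Delta\psi_j\to0$. The former gives $w\to\infty$ and $T_j\to2\pi i$. The latter gives $|z_j|,z_{j+1}\to\infty$, so $T_j$ and $\Psi$ both vanish. If $j>\ell_2+1$, then $w\to0$. The one channel that may have $|x|\le c_1$ contributes $G(\psi)+G(-\psi)=4/(1+z^2)$, in agreement with Eq. (6). This completes the proof of Eq. (24).

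To assemble the pieces, write
$$G(t+\Delta\psi)=G(t)+G(\Delta\psi)-G(t)G(\Delta\psi)$$
for $\ell\ge\ell_1$. In this range $\sum t^2=o(1)$ and $G(t)=f(t)+O(t^2)$. Also, $\sum|G(\Delta\psi)|^2=2\,\mathrm{Re}\sum T_\ell$ is bounded. The cross term is therefore $o(1)$ by the Schwarz inequality. Equations (19), (22) and (24) now give
$$2\pi Z=\sum_\ell f(t)+2\pi\mathcal E-2i\varphi(\ell_1)+2i\psi(\ell_1)+2\pi\Psi+o(1).$$
Together with Eq. (17), this is Eq. (5).

It remains to identify $\mathcal N$ and derive (i)-(iii). In channel $\ell_1$, continue $u$ to $r>1$ as if the field were uniform everywhere. By Sturm's theorem it then has $N_L-\max(m,0)$ zeros on $(0,\infty)$. For $r\ge1$ we have $r^2(V-K^2)\ge p^2$, so at most one zero lies there. None does if $x\ge0$, since then $\Lambda>-p$. Hence $\mathcal N=N_L$ when $x\ge0$, and $\mathcal N\in\{N_L,N_L+1\}$ in general.

For (i), we use $u\propto r^{-1}M_{(\lambda-m)/2,\,|m|/2}(Fr^2)$. At fixed $r_0\in(0,1)$, the ratio of the second Whittaker index to the first stays below a constant less than one. Dunster's uniform expansion [14] then gives, near the outer turning point,
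$$u\propto\sin(\pi\lambda/2)\,\mathrm{Ai}(Y)+\cos(\pi\lambda/2)\,\mathrm{Bi}(Y)+o(1),\qquad Y=\frac{V(r)-K^2}{V'(1)^{2/3}}.$$
This holds for bounded $Y$, and the differential equation extends it to the $Y$ derivative. In channel $\ell_1$, the edge $r=1$ corresponds to $Y\asymp s$. Since $|\cos(\pi\lambda/2)|$ is bounded below, we can choose $s$ so large that Bi dominates and $\Lambda>0$. Then $\mathcal N=N_L$ and $\Psi=0$. As $\mathcal E\to0$, Eq. (7) follows.

For (ii), regard $\ell$ as a continuous variable. The Prüfer angle of $(u,u'/\sqrt b)_{r=1}$ counts the zeros of $u$. It is continuous in $\ell$ and lies in $(0,\pi/2)$ at $\ell=-K$. By Eq. (21), it converges to the Prüfer angle of $(U,U')$. Since $\kappa(\ell_1)/\sqrt b\to0$, the integer $\mathcal N$ tends to the number of zeros of $U'$ on $(-\infty,\sqrt\lambda)$.

This number vanishes for small $\lambda$ and can change only at a root $\Theta_n$. The function $L=U'/U$ obeys
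$$\partial_\xi L=\xi^2-\lambda-L^2,\qquad\partial_\lambda L=-U^{-2}\int_{-\infty}^\xi U^2.\tag{29}$$
At a root, the first derivative vanishes and the second is negative. The count therefore rises by one, so it equals $N_\Theta$. The same fact gives the positive slope of $\epsilon$.

Away from the $\Theta_n$, Eq. (21) gives $|x|\ge\sqrt b/C$ for $\ell_1\le\ell\le(1+1/C)K$. A sign change in this range has $w\to0$, and so does one beyond $\ell_2$. Thus $\mathrm{Im}\,\Psi\to0$, which proves Eq. (8).

To find its sign, note that $\partial_t\chi=-\lambda\sin^2t+\frac12\cot t\,\sin2\chi$. Multiplying by $\sin^2t$ and integrating by parts gives
$$\tfrac34\lambda+\mathrm{Im}\,\mathcal E=\frac4\pi\int_0^\pi\chi\,\sin t\cos t\,dt.\tag{30}$$
At $\lambda=1$ we have $U=e^{-\xi^2/2}$ and $\chi=\pi-t$. The right side is then $1$, and Eq. (8) vanishes.

For $\lambda<1$,
$$e^{\xi^2/2}U\propto\int_0^\infty y^{a-1}e^{\sqrt2\,\xi y-y^2/2}\,dy$$
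is increasing and log-convex. Hence $\zeta=(L+\xi)/\sqrt\lambda$ is positive and increasing in $\xi$. Writing $\chi=\pi-t-\tau$, we find $0<\tau<\pi$ and $\cot\tau=(1/\zeta-\cos t)/\sin t$. It follows that $\tau(t)>\tau(\pi-t)$ for $t<\pi/2$, so the right side of Eq. (30) is less than $1$. Since $N_\Theta=1$ on $(\Theta_0,1)$, the Hall sign is reversed there.

For (iii), Eq. (29) shows that $L$ changes by $O(\epsilon^4)$ over $\xi-\sqrt\lambda=O(\epsilon^2)$. By Eq. (21),
$$x=\kappa(\ell)-K\epsilon+O(1)\qquad\text{for }\ell-K=O(K\epsilon^2).$$
Thus $x(\ell_1)<0$ and $\mathcal N=n+1$. Near $\ell_0$ we have $\Delta\kappa\simeq1/\epsilon\to\infty$. The zero of the interpolated $x$ therefore lies within $o(1)$ of $\ell_0$, and $w\simeq\epsilon\,\gamma(\ell_0)$. Equation (15) gives $p(\ell_0)=K\epsilon+[1+o(1)]/2\epsilon^2$, and hence $\gamma(\ell_0)\simeq K\epsilon\,e^{-1-2K\epsilon^3/3}$. This is Eq. (9).

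The quantization has a simple interpretation. A quasi-bound level changes the phase shift by $\pi$ over about $w$ channels. For large $w$, each channel is deflected slightly, and the deflections add up to $2\pi$ in the Hall sum. For small $w$, the change takes place between neighboring channels, where it is invisible because phase shifts are defined modulo $\pi$. The Hall resistivity thus loses exactly $\rho_*$ when the level becomes narrow. For low levels this happens as soon as the edge band is bound, before the Fermi energy reaches the Landau level.

We finally consider observation. For the densities used in Ref. [3], $N_F=10^7\,\mathrm{cm}^{-2}$ and $n_e=3.98\times10^{10}\,\mathrm{cm}^{-2}$, the step height is $\rho_*\approx6.5\,\Omega$. A spread of several flux quanta among the tubes averages over $\theta$ but leaves the step and the semicircle. The thermal spread in $\lambda$ must be smaller than the step width. The approach to $\Theta_n$ is slow, so at $k_fR\sim10$ the step should be sought above $\Theta_n$. Our results concern Eq. (1) for independent, sharp-edged, uniform tubes. They do not include interference between tubes or the threshold $r_0\to1$, and we have not given a rate for the remainder.

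In conclusion, Eq. (5) determines both resistivities through every oscillation in the trapping regime $r_0\le\bar r<1$ at large $k_fR$. The Hall oscillations are quantized steps. They lie at the Landau levels in the semiclassical regime and at the de Gennes constants for low levels, where they have the AB line shape of Eqs. (4) and (9).

---

[1] A. K. Geim, S. J. Bending and I. V. Grigorieva, Phys. Rev. Lett. **69**, 2252 (1992).

[2] A. V. Khaetskii, J. Phys.: Condens. Matter **3**, 5115 (1991).

[3] M. Carreau and J. V. José, arXiv:cond-mat/9404057.

[4] L. Brey and H. A. Fertig, Phys. Rev. B **47**, 15961 (1993).

[5] M. Nielsen and P. Hedegård, Phys. Rev. B **51**, 7679 (1995).

[6] J. Reijniers, F. M. Peeters and A. Matulis, Phys. Rev. B **64**, 245314 (2001).

[7] A. Mandal, H. Swain, B. R. K. Nanda and S. Satpathy, arXiv:2607.01149.

[8] P. Exner and A. Kachmar, arXiv:2604.17854.

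[9] D. Saint-James and P. G. de Gennes, Phys. Lett. **7**, 306 (1963); M. Dauge and B. Helffer, J. Differential Equations **104**, 243 (1993).

[10] P. D. Hislop, N. Popoff, N. Raymond and M. P. Sundqvist, arXiv:1501.02824; see also J. Reijniers and F. M. Peeters, J. Phys.: Condens. Matter **12**, 9771 (2000).

[11] A. M. Dykhne and I. M. Ruzin, Phys. Rev. B **50**, 2369 (1994).

[12] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chaps. 10 and 11; *NIST Digital Library of Mathematical Functions* (DLMF), §§10.19 and 10.20.

[13] N. M. Temme, J. Inst. Math. Appl. **22**, 215 (1978); DLMF §13.8(ii).

[14] T. M. Dunster, SIAM J. Math. Anal. **20**, 744 (1989); DLMF §13.21(iii).
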